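# Query-Optimal Quantum Search for Protein Sequence Comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sample of $m$ residues is to be aligned against a database of $N$ residues so as to minimize the Hamming distance. The quantum query complexity of this problem is determined up to a constant factor. If $k$ mismatches are tolerated, finding the best alignment takes $\Theta(\sqrt{(k+1)N})$ queries, and listing all tolerated alignments takes $\Theta(N\sqrt{(k+1)/m})$. This holds for every $k\le m\le N$ and every alphabet of two or more letters. The best previous algorithms, due to Kociumaka, Nogler and Wellnitz, exceed these bounds by polylogarithmic factors. An error-free stretch of the sample is first located by a weighted search. The general case, with mismatches and repeats, is then reduced by a constant number of searches to a much shorter instance of the same problem.

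PACS numbers: 03.67.Ac, 03.67.Lx, 87.15.Qt

---

Unstructured search is one of the few tasks whose quantum cost is known exactly. Grover's algorithm [1] finds a marked item among $N$ with $O(\sqrt N)$ queries, and this is optimal. Boyer, Brassard, Høyer and Tapp (BBHT) [2] find one of $t$ marked items in expected $O(\sqrt{N/t})$ queries without knowing $t$. Dürr and Høyer [3] find the smallest of $N$ values in $O(\sqrt N)$ queries.

Hollenberg [4] applied quantum search to protein sequence comparison. His algorithm finds the database window closest to a sample in $O(rd\sqrt N)$ iterations, where $d$ is the optimal Hamming distance and $r$ is a repetition count. Each iteration reflects about a superposition of complete windows, and so uses of order $m$ look-ups when the data are read one residue at a time.

Later work counts these look-ups. For exact matching, Ramesh and Vinay [5] came within logarithmic factors of $\sqrt N$ by using Vishkin's deterministic sampling [6]. Wang and Ying [7] reduced the logarithms, and Senge [8] reports $O(\sqrt N)$ when the sample is known in advance. With $k$ mismatches, Jin and Nogler [9] obtained $k^{3/4}N^{1/2+o(1)}$ queries and noted the lower bound $\Omega(\sqrt{kN})$. The strongest result is that of Kociumaka, Nogler and Wellnitz [10], who find a match with $\sqrt{kN}\,\mathrm{polylog}\,N$ queries and list all matches with $N\sqrt{k/m}\,\mathrm{polylog}\,N$.

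In this paper the remaining gap is closed. Write $D[0..N)$ for the database and $s[0..m)$ for the sample. Both are unknown, and a query returns one residue of either, in superposition. The Hamming table is

$$T[i]=\bigl|\{\,j\in[0,m): s[j]\ne D[i+j]\,\}\bigr|,\qquad 0\le i\le N-m. \tag{1}$$

Put $K=k+1$ and call position $i$ *close* if $T[i]<K$. The *record* of $i$ lists its mismatches, with the two residues at each. The search problem asks for a close position of least $T[i]$, with its record, or for the statement that none exists. The listing problem asks for all close positions and their records. It will be proved that, for all $0\le k\le m\le N$, the bounded-error query complexities are

$$Q_{\rm search}=\Theta\bigl(\sqrt{KN}\bigr),\qquad Q_{\rm list}=\Theta\bigl(N\sqrt{K/m}\bigr), \tag{2}$$

with absolute constants. When no tolerance is given, an optimal alignment is found in expected $O(\sqrt{(d+1)N})$ queries.

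Two structural ideas come from earlier work. The distinction between aperiodic pieces, repetitive regions and nearly periodic samples is due to Charalampopoulos, Kociumaka and Wellnitz [11], and is also used in [9,10]. Inferring many alignments from a few, chosen along a chain of greatest common divisors, goes back to Clifford, Kociumaka and Porat [12]. In [10] logarithmically many of these alignments are computed in full. The new steps here are to stop after a constant number and recurse, and to locate a piece of the sample without logarithmic overhead.

The basic tool is the dual adversary bound. Let the input $z$ consist of all residues, together with one bit for each pair of residues saying whether they are equal. A query to $z$ costs at most four residue queries. A *scheme* for a function $f$ is a family of vectors satisfying

$$\sum_{j:\,z_j\ne z'_j}\langle u_{zj}|v_{z'j}\rangle=1-\delta_{f(z),f(z')} \tag{3}$$

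for all inputs $z,z'$. Its *cost* at $z$ is the larger of $\sum_j\|u_{zj}\|^2$ and $\sum_j\|v_{zj}\|^2$. Three known facts are needed.

- For any function on a finite set of inputs, the query complexity $Q(f)$ equals, up to a constant factor, the least worst-case cost of a scheme [13]. By restricting the domain, any scheme and any budget $\kappa\ge1$ give an $O(\kappa)$-query algorithm that is correct with probability $0.99$ on every input of cost at most $\kappa$.
- Composition is free of logarithms: $Q(f\circ(g,\dots,g))=O(Q(f)Q(g))$, for arbitrary finite alphabets [13].
- If functions are evaluated in sequence, each chosen according to the earlier values, then the sequence of values has a scheme whose cost at $z$ is at most the sum of the individual costs at $z$ [14].

Any fixed error probability can be reached by a constant number of repetitions. Every subroutine below is cut off at its stated query bound, so an error never increases the number of queries.

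Consider an ordered list of $r$ items, each with a finite sequence of tests. A test is a Boolean function of one entry of $z$. An item *passes* if all its tests hold. Otherwise its *depth* $\lambda_i\ge1$ is the index of its first failed test. Let $f(z)$ be the first item that passes, or $r+1$ if none does. The following *graded search* is a weighted form of Kothari's search for a first marked item [14], in the spirit of variable-time search [15].

**(I)** *The function $f$ has a scheme of cost at most $5\sqrt S$, where $S=1+\sum_{i<f(z)}\lambda_i^6$.*

To see this, attach a coordinate $(i,t)$ to the entry of $z$ read by test $t$ of item $i$. Define vectors $\xi_z,\eta_z$ whose only nonzero coordinates are

$$\xi_z(i,t)=\frac{i^{1/4}}{t}\quad\text{for } i=f(z),\qquad \eta_z(i,\lambda_i)=\frac{\lambda_i}{i^{1/4}}\quad\text{for } i<f(z),$$

and take $u_z=\xi_z\oplus\eta_z$ and $v_z=\eta_z\oplus\xi_z$. If $f(z)=f(z')$, every product in Eq. (3) vanishes. If $f(z)<f(z')$, exactly one product is nonzero, and it equals 1. It belongs to the first test of item $f(z)$ that fails on $z'$. That test holds on $z$, so the entry it reads differs between the two inputs. The case $f(z)>f(z')$ is symmetric. Since $f\le S$, Hölder's inequality bounds the cost by

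$$\frac{\pi^2}{6}\sqrt f+\sum_{i<f}\frac{\lambda_i^2}{\sqrt i}\le\frac{\pi^2}{6}\sqrt S+S^{1/3}\Bigl(\sum_{i<f}i^{-3/4}\Bigr)^{2/3}\le5\sqrt S ,$$

which proves (I).

With one test per item the cost is $O(\sqrt f)$. Resuming the search after each find, and applying the Cauchy–Schwarz inequality, recovers the known fact that the first $t$ marked items among $r$ can be listed with $O(\sqrt{tr})$ queries. Mismatches will always be listed in this way.

The simple case to be treated first is that of a stretch $B$ of the sample, of length $4L$, which occurs in the database without error. Let $Z=B[L..3L)$ be its middle half. A string $U$ has *period* $q\ge1$ if $U[j]=U[j+q]$ wherever both are defined. A position $j$ at which this equation fails is a *$q$-break*. A *probe* is a pair $(e,a)$ with $0\le e<3L$, and position $c$ of $U$ passes it if $U[c+e]=a$.

**(II)** *There is an absolute constant $\alpha$ such that $O(\sqrt L)$ queries give, with probability at least $0.9$, one of two outputs. The first is a period $q<L$ of $Z$. The second is a position $c_0\in[0,L)$ and a sequence of probes such that $c_0$ is the only position of $B$ in $[0,L)$ passing them all, and the depths of the others satisfy $\sum_{c\ne c_0}\lambda_c^6\le\alpha L$.*

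The construction is a randomized form of Vishkin's [6]. Call $c\in[0,L)$ a *survivor* if it passes all probes chosen so far. Initially there are no probes. Each round proceeds as follows.

1. Run a graded search over $[0,L)$ in a fresh random order. It returns a uniformly random survivor $c$.
2. Run a graded search over the other positions in order of distance from $c$. If there is no other survivor, stop with $c_0=c$. Otherwise call the two survivors $c_1$ and $c_1+\delta$, with $\delta>0$.
3. Find the length $E(\delta)$ of the longest prefix of $Z$ with period $\delta$. If $E(\delta)=2L$, stop with $q=\delta$.
4. Otherwise $w=L+E(\delta)-\delta$ satisfies $B[w]\ne B[w+\delta]$. Read both letters, choose one of them, $a$, by a fair coin, and append the probe $(w-c_1,a)$.

Exactly one of $c_1$ and $c_1+\delta$ passes the new probe, so the process terminates and a survivor always remains.

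Step 3 must reuse earlier results. By the theorem of Fine and Wilf [16], a string of length at least $\delta+\delta'$ with periods $\delta$ and $\delta'$ has period $\gcd(\delta,\delta')$. It follows that

$$E(\delta),\,E(\delta')\ge\delta+\delta'\quad\Longrightarrow\quad E(\delta)=E(\delta'). \tag{4}$$

Indeed, the shorter prefix has the gcd as a period and contains a full period of the longer prefix. The longer one therefore has the gcd as a period too, and hence has both periods.

Let $n$ be the smallest of $2L$ and the numbers $\delta+\delta'$, where $\delta'$ comes from an earlier round and $E(\delta')\ge\delta+\delta'$. Search for the first $\delta$-break only within $Z[0..n)$. If there is none, then $E(\delta)$ is $2L$ or is given by Eq. (4). The cost is $O(\sqrt{\min(E(\delta),n)})$, which is $O(\sqrt\delta)$ when $E(\delta)<4\delta$.

Group the remaining rounds by their value of $E$. If two such rounds have $E(\delta)<E(\delta')$, Eq. (4) gives $E(\delta)<\delta+\delta'\le[E(\delta)+E(\delta')]/4$, so $E(\delta')>3E(\delta)$. The first rounds of all the groups thus cost $O(\sqrt L)$ together. Any later round of a group has $n\le\delta+\delta'$, where $\delta'$ belongs to the preceding round of that group. Hence all executions of step 3 cost $O(\sqrt L+\sum_t\sqrt{\delta_t})$, where $\delta_t$ is the distance found in round $t$.

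Let $n_t$ be the number of survivors at the start of round $t$, taken as zero once the process has stopped. Let $\Delta_t$ be the sum of $\lambda_c^6$ over the positions eliminated by then, and $\Delta$ its final value. No position passes both of the probes that the coin can select, so $\mathbb E\,n_t\le2^{1-t}L$. A position of depth $t$ was a survivor in round $t$, which gives

$$\mathbb E\,\Delta\le\sum_{t\ge1}t^6\,2^{1-t}L=O(L).$$

By Markov's inequality, $\alpha$ can be chosen so that $\Delta\le\alpha L$ with probability at least $0.99$.

Now condition on the history before round $t$. In step 1 an eliminated position precedes all survivors with probability $1/(n_t+1)$, so $\mathbb E S\le1+\Delta_t/n_t$. In step 2 it is examined only if $c$ is the nearest survivor on its left or on its right, so $\mathbb E S\le1+2\Delta_t/n_t$. In step 2 one also has $\delta_t\le S$, because the positions between the two survivors are all examined. Therefore a round that begins with $\Delta_t\le\alpha L$ has expected cost $O(\sqrt{L/n_t})$, including its term $\sqrt{\delta_t}$.

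Each round either stops the process or, with probability at least $1/2$, halves the number of survivors. On average at most two rounds therefore begin with $n_t$ in any given range $[2^j,2^{j+1})$. Summing over $j$, the rounds that begin with $\Delta_t\le\alpha L$ have expected total cost $O(\sqrt L)$. So, with probability at least $0.98$ over the random choices, $\Delta\le\alpha L$ and the whole process costs $O(\sqrt L)$. Draw these choices in advance, add the schemes, and run the resulting algorithm with this budget. This proves (II).

The probes locate $B$ as follows. Suppose that $B$ occurs at position $y$ of the database, and let $\gamma$ be the multiple of $L$ in $[y,y+L)$. Using the probes as tests, run one graded search over the $L$ positions from $\gamma$ rightwards, and another over the $L$ positions from $\gamma$ leftwards. Probes falling outside the string count as failed. One of these two *scans* moves towards $y+c_0$. Until it arrives, it meets only positions $y+c$ with $0\le c<L$, whose depths are the same as in $B$. With budget $5\sqrt{1+\alpha L}$ it therefore returns $y+c_0$ with probability $0.99$.

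A realistic sample has mismatches, and it may have a great many close positions because of repeats. It is enough to treat a *segment* of the database, of length at least $m$ and less than $5m/4$. For now $D$ denotes such a segment, and its alignment positions are $0,\dots,H-1$, with $H-1<m/4$. The aim is to solve the listing problem for a segment, with error at most $1/10$, using

$$R(m,K)=O\bigl(\sqrt{mK}\bigr) \tag{5}$$

queries, for every $K\ge1$. Fix $\epsilon=2^{-16}$. If $K>\epsilon m$, reading everything meets this bound. Otherwise put $L=\lfloor\epsilon m/K\rfloor\ge\epsilon m/(2K)$.

**(III)** *For any ordered list $\Lambda$ of positions, $O(\sqrt{mK})$ queries give, with error at most $1/1000$, one of the following:*

*(a) an integer $1\le q\le\epsilon m$ for which $s$ has at most $32K$ $q$-breaks;*

*(b) a position $i$ of $\Lambda$ with $T[i]\le4K$ that is not preceded in $\Lambda$ by a close position;*

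*(c) the assurance that $\Lambda$ contains no close position.*

The procedure first collects $O(K)$ candidates and then filters them. If $\Lambda$ contains a close position, let $i_*$ be the first one. Call $x\in[0,m)$ *crowded* if some interval $I\subseteq[0,m)$ containing $x$ holds more than $8K|I|/m$ mismatches of $i_*$. A minimal family of such intervals covering the crowded points covers no point three times. There are thus fewer than $2K/(8K/m)=m/4$ crowded points.

A *trial* picks $x$ uniformly from $L,\dots,m-3L$ and applies (II) to $B=s[x-L..x+3L)$. With probability at least $2/3$ the point $x$ is not crowded. In that event $B$ holds at most $32KL/m<1$ mismatches, so it occurs exactly at $i_*+x-L$.

If (II) returns probes, run both scans from every multiple of $L$ in the segment. There are $O(K)$ scans, costing $O(K\sqrt L)=O(\sqrt{mK})$ in all. Each output $y'$ supplies the candidate $y'-c_0-x+L$. Only one particular scan has to succeed for $i_*$ to be a candidate.

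If (II) returns a period $q<L$, start from the interval $[x,x+2L)$, which contains no $q$-break. Enlarge it one position at a time, first to the right end of $s$ and then to the left end. A break $j$ belongs to an interval when both $j$ and $j+q$ do, so each enlargement adds at most one break. List the first $32K+1$ breaks of $s$ in the order in which they enter. If there are at most $32K$, return (a). This answer is correct whenever the listing is correct, even if (II) has erred.

Otherwise the list reveals the first interval $I$ of the chain whose number $b$ of breaks exceeds $32K|I|/m$. Since $|I|\ge2L\ge\epsilon m/K$,

$$32K|I|/m<b\le32K|I|/m+1=O(K|I|/m). \tag{6}$$

If $x$ is not crowded, $I$ holds fewer than $b/4$ mismatches of $i_*$. Each mismatch affects at most two pairs $(j,j+q)$. Consequently $D$ has fewer than $2b$ breaks in $i_*+I$. Also, if $j$ is a uniformly chosen break of $I$, then $i_*+j$ is one of these breaks of $D$ with probability greater than $1/2$.

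The pairs inside $i_*+I$ start at $h=|I|-q\ge|I|/2$ consecutive positions, one of which is a multiple of $h$. From every multiple of $h$ in the segment, list the first $2b$ breaks among the $h$ positions running rightwards, and likewise leftwards. One of these listings contains $i_*+j$ whenever it is a break. Subtract $j$ from every listed break to obtain the candidates. By Eq. (6) their number is $O(bm/h)=O(K)$, and the cost is $O((m/h)\sqrt{hb})=O(\sqrt{mK})$.

Allow an error of $0.1$ for the relevant scan or listings. A trial then returns (a), or produces $i_*$, with probability at least $\frac23\cdot0.9\cdot\frac12\cdot0.9>\frac14$. Run a sufficiently large constant number of trials, amplifying the listings in $s$ so that a false answer (a) has probability below $1/4000$ overall. If no trial returns (a), pool the candidates that belong to $\Lambda$. The probability that no trial returns (a) and $i_*$ is missing from the pool can be made less than $1/4000$.

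For the filter, put $p=\min\{1,\beta\ln(2K)/K\}$, with $\beta$ a large constant. Form a set $J\subseteq[0,m)$ by including each point independently with probability $p$. *Accept* a candidate if at most $2pK$ of its mismatches lie in $J$. By the Chernoff bounds, a close candidate is rejected with probability at most $e^{-pK/3}$, and one with $T[i]>4K$ is accepted with probability at most $e^{-pK/2}$. Neither can happen when $p=1$. A union bound over the $O(K)$ candidates and Markov's inequality show that, except with probability $1/4000$, no such mistake occurs and $|J|=O(pm)$.

Deciding acceptance takes $O(\sqrt{pm\cdot pK})=O(\sqrt{m/K}\log2K)$ queries. Composing this with minimum finding gives the first accepted candidate, with error $1/4000$, in $O(\sqrt m\log2K)=O(\sqrt{mK})$ queries. Return it as (b), or return (c) if there is none. This proves (III).

The last ingredient shortens the problem. Say that a string is *resolved modulo $g$* if each class of its positions modulo $g$ is either known letter by letter or known to be constant. Classes of the first kind are called *exceptional*.

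**(IV)** *Let $g\le\epsilon m$, and let $W$ be a stretch of the segment, of length at least $m$, containing the window of every close position. Suppose that $s$ and $W$ are resolved modulo $g$, and that $W$ has at most $70K$ exceptional classes. Then the close positions and their records follow, without further queries, from the solution of the listing problem for the sample $s[0..4g)$ and the segment $W[0..5g-1)$, with $281K$ in place of $K$.*

To prove this, number positions from the start of $W$. Take a position $i$ whose window lies in $W$, and let $\rho=i\bmod g$. The letters $W[i+j]$ and $W[\rho+j]$ lie in the same class, so they differ for at most $280K$ of the indices $j<4g$. If $i$ is close, then $\rho$ has fewer than $281K$ mismatches in the short instance. Positions whose $\rho$ is not listed can therefore be discarded.

For any other $i$ and each $j<g$, the alignment compares the class of $j$ in $s$ with the class of $\rho+j$ in $W$. The record of $\rho$ either shows that $s[j]=W[\rho+j]$ or supplies both letters. If the letters are equal and neither class is exceptional, the two classes contribute no mismatch. In every other case both letters are known, and hence both classes are known in full. This determines the record of $i$ and proves (IV).

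The complete algorithm for a segment with $K\le\epsilon m$ can now be stated.

1. Apply (III) to all positions in increasing order, obtaining $i_1$. Apply it again to $H-1,\dots,i_1$, in that order, obtaining $i_2$. On outcome (c), report that no position is close. If $i_1=i_2$, compute its record, output it if it is close, and exit. Otherwise set $g=i_2-i_1$.
2. While $g>\epsilon m$, apply (III) to the positions in $[i_1,i_2]$ that are not congruent to $i_1$ modulo $g$. On obtaining $i$, replace $g$ by $\gcd(g,i-i_1)$. On outcome (c), leave the loop.
3. Compute the records of all positions obtained. These resolve $s$ and $W=D[i_1..i_2+m)$ modulo $g$. If the loop ended with (c), deduce the output and exit. Otherwise go to step 5.
4. If any call of (III) returns (a), come here at once. Set $g=q$, and resolve $s$ and a suitable stretch $W$ by listing breaks.
5. Solve the short instance in (IV) recursively three times, take the majority answer, and deduce the output.

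Steps 3 and 4 need justification. After step 1 every close position lies in $[i_1,i_2]$. Initially $g<m/4$, and each replacement at least halves $g$. Hence (III) is called at most 16 times, and the positions obtained have at most $64K$ mismatches in total.

Form a graph on the places of $s$ and $W$, joining $s[j]$ to $D[i+j]$ for every position $i$ obtained and every $j$. Give $s[j]$ the label $j$ and $D[y]$ the label $y-i_1$. The edges for $i_1$ and $i_2$ join $s[j]$ to $s[j+i_2-i_1]$ through $D[j+i_2]$, and they attach every place of $W$ to a place of $s$. Their components are thus the classes of labels modulo $i_2-i_1$. A further position $i$ joins each class to its translate by $i-i_1$. The final components are therefore the classes of labels modulo the final $g$.

A component with no mismatched edge is constant. In any other component, every vertex is linked by matched edges to an endpoint of a mismatched edge, so all its letters are known. Both strings are thus resolved, with at most $64K$ exceptional classes. If the loop ended with (c), every close position is congruent to $i_1$ modulo $g$. Such a position compares only letters within a single component, so its record is already determined.

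In step 4, list all the $q$-breaks of $s$. Every window contains the places $H-1$ and $H-1+q$ of the segment, and a close window contains at most $32K+2(K-1)<35K$ breaks. List the first $35K$ breaks of $D$ from $H-1$ rightwards, and the first $35K$ from $H-2$ leftwards. Let $W$ run from the last break listed on the left to $q$ places beyond the last one listed on the right. On a side with fewer than $35K$ breaks, extend $W$ to the end of the segment.

Then $W$ contains every close window, and all its breaks have been listed. If $|W|<m$, no position is close. Otherwise read the two letters at each listed break. A class without a break is constant, and a class with a break is now fully known. So $s$ and $W$ are resolved, and $W$ has at most $70K$ exceptional classes.

Outside the recursion there are at most 16 calls of (III) and at most 16 listings. Each has error at most $1/1000$ and uses $O(\sqrt{mK})$ queries, and only $O(K)$ further letters are read. The majority in step 5 errs with probability at most $0.028$, so the total error stays below $1/10$. For an absolute constant $A$, chosen large enough to cover the case $K>\epsilon m$ as well,

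$$R(m,K)\le A\sqrt{mK}+3\max_{1\le g\le\epsilon m}R(4g,281K). \tag{7}$$

Because $3\sqrt{4\cdot281\,\epsilon}<1/2$, induction on $m$ gives $R(m,K)\le2A\sqrt{mK}$. This is Eq. (5).

The windows of the full database are covered by $O(N/m)$ segments of equal length, and the solution for each segment is a function of the input. Composing this function with minimum finding over the segments solves the search problem in $O(\sqrt{N/m}\sqrt{mK})$ queries. Composing it with the identity solves the listing problem in $O((N/m)\sqrt{mK})$ queries. These are the upper bounds in Eq. (2).

If no tolerance is given, run the search for $K=1,2,4,\dots$, each time with error $1/100$. Whenever it names a position $i$, try to find $K$ distinct mismatches there by BBHT search. If this has not succeeded after $C\sqrt{mK}$ queries, stop and output $i$. For $K\le d$ the expected cost of finding the mismatches is

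$$O\Bigl(\sum_{t<K}\sqrt{m/(T[i]-t)}\Bigr)=O\bigl(K\sqrt{m/d}\bigr),$$

so a premature stop has probability $O(\sqrt{K/d}/C)$. These probabilities sum to $O(1/C)$, which is small for a large constant $C$. Each round with $K>d$ stops correctly with probability at least $0.99$, while its cost grows only by a factor $\sqrt2$. The error is thus below $1/3$, and the expected number of queries is $O(\sqrt{(d+1)N})$.

The matching lower bounds are known [9,10], and a short derivation covers the whole range. First let $k\le(m-1)/2$. Take $s=0^m$. Let the database consist of $M=\lfloor(N+m)/(2m)\rfloor$ binary blocks of length $m$, separated by $1^m$ and padded with ones. Each block is either *light*, with $k$ ones, or *heavy*, with $k+1$. A window that overlaps a block has at least as many ones as that block. A close position therefore exists exactly when some block is light, and the listing identifies the light blocks.

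Relate an input with $\ell$ light blocks to an input with $\ell+1$ when they differ in a single letter. The former has $(M-\ell)K$ partners, the latter has $(\ell+1)(m-k)$, and any given letter accounts for at most one partner. By Ambainis's adversary theorem [17], distinguishing the two cases requires

$$\Omega\Bigl(\sqrt{(M-\ell)(\ell+1)K(m-k)}\Bigr)$$

queries. Setting $\ell=0$ gives the bound for search, and $\ell=\lfloor M/2\rfloor$ gives the bound for listing. For larger $k\le m$, both problems contain those with tolerance $\lfloor(m-1)/2\rfloor$, which changes $K$ only by a constant factor. The proof of Eq. (2) is complete.

The constants do not depend on the alphabet, so the result applies equally to nucleotide sequences. The upper bounds in Eq. (2) also hold for any table of substitution costs that is zero on the diagonal and at least one elsewhere. An alignment of cost at most $k$ is then close, and its cost can be read from its record. This includes the bitwise distance between five-bit residue codes used in [4].

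Only queries have been counted, and the constants have not been optimized. The conversion of a scheme into an algorithm does not by itself bound the number of other gates, so no improvement on the running time of [10] is claimed.

In summary, the quantum query cost of optimal alignment without gaps is now known up to a constant factor, for both search and listing, at every sample length and tolerance. When gaps are allowed, the query bound in [10] carries an extra factor $N^{o(1)}$. Whether the recursion used here can remove that factor is left open.

---

[1] L. K. Grover, Phys. Rev. Lett. **79**, 325 (1997).

[2] M. Boyer, G. Brassard, P. Høyer and A. Tapp, Fortschr. Phys. **46**, 493 (1998).

[3] C. Dürr and P. Høyer, arXiv:quant-ph/9607014.

[4] L. C. L. Hollenberg, Phys. Rev. E **62**, 7532 (2000).

[5] H. Ramesh and V. Vinay, J. Discrete Algorithms **1**, 103 (2003).

[6] U. Vishkin, SIAM J. Comput. **20**, 22 (1991).

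[7] Q. Wang and M. Ying, *Quantum algorithm for lexicographically minimal string rotation*, arXiv:2012.09376.

[8] S. Senge, *LAIF: Autoresearch for the Rest of Us*, arXiv:2612.01141, Sec. 10.33.21.

[9] C. Jin and J. Nogler, *Quantum speed-ups for string synchronizing sets, longest common substring, and k-mismatch matching*, SODA 2023, arXiv:2211.15945.

[10] T. Kociumaka, J. Nogler and P. Wellnitz, *Near-optimal-time quantum algorithms for approximate pattern matching*, SODA 2025, arXiv:2410.06808.

[11] P. Charalampopoulos, T. Kociumaka and P. Wellnitz, *Faster approximate pattern matching: a unified approach*, FOCS 2020.

[12] R. Clifford, T. Kociumaka and E. Porat, *The streaming k-mismatch problem*, SODA 2019.

[13] T. Lee, R. Mittal, B. W. Reichardt, R. Špalek and M. Szegedy, *Quantum query complexity of state conversion*, FOCS 2011, arXiv:1011.3020.

[14] R. Kothari, *An optimal quantum algorithm for the oracle identification problem*, STACS 2014, arXiv:1311.7685, Sec. 3.

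[15] A. Ambainis, Theory Comput. Syst. **47**, 786 (2010).

[16] N. J. Fine and H. S. Wilf, Proc. Amer. Math. Soc. **16**, 109 (1965).

[17] A. Ambainis, J. Comput. Syst. Sci. **64**, 750 (2002).
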